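\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Pairs of favorite points]{A short proof of the exponents for pairs of $\alpha$-favorite points of a simple random walk in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okada's formulas for the almost sure and average growth exponents of the number of nearby pairs of $\alpha$-favorite points of a simple random walk in $\Z^2$. The upper bounds come from one supermartingale, and the lower bounds from one moment computation on finitely many scales. The only random walk estimate that we quote is the logarithmic growth of the potential kernel.
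\end{abstract}

\maketitle

\section{Introduction and known results}

This paper concerns the clustering of the sites that a planar random walk visits exceptionally often. Let $(S_i)_{i\ge0}$ be a simple random walk in $\Z^2$ with $S_0=0$, and put
\begin{gather*}
K(m,x):=\sum_{i=1}^m1_{\{S_i=x\}},\qquad D(x,r):=\{y\in\Z^2:|x-y|\le r\},\\
\tau_n:=\inf\{i\ge0:S_i\notin D(0,n)\}.
\end{gather*}
Erd\H{o}s and Taylor \cite{ET} found that $\max_xK(m,x)$ has order $(\log m)^2$ and predicted the constant $1/\pi$. Dembo, Peres, Rosen, and Zeitouni \cite{DPRZ1} confirmed the prediction. They also proved that, for $0<\alpha<1$, the set of \emph{$\alpha$-favorite points}
\[
\Psi_n(\alpha):=\Big\{x\in D(0,n):K(\tau_n,x)\ge\frac{4\alpha}{\pi}(\log n)^2\Big\}
\]
satisfies
\begin{equation}\label{one}
\lim_{n\to\infty}\frac{\log|\Psi_n(\alpha)|}{\log n}=2(1-\alpha)\quad\text{a.s.}
\end{equation}
Later proofs are due to Rosen \cite{Ro}, who worked directly on the lattice, and Jego \cite{Je}, who used the Gaussian free field.

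To measure clustering, one counts the nearby pairs:
\[
Y_n:=|\{(x,y)\in\Psi_n(\alpha)^2:|x-y|\le n^\beta\}|,\qquad 0<\beta<1.
\]
Answering a question from \cite{DPRZ2}, Okada \cite{Ok} determined the exponents of $Y_n$ and of $E[Y_n]$. He extended the result on the average to $j$-tuples in \cite{Ok2}. We know of no proof of the almost sure result other than that of \cite{Ok}. Our purpose is to give a shorter, self-contained proof of both results for pairs.

\section{Framework and main results}\label{frame}

The following two theorems are those of \cite{Ok}.

\begin{thm}\label{as}
Let $0<\alpha,\beta<1$. Almost surely, $\log Y_n/\log n$ converges to
\[
\rho_2(\alpha,\beta):=
\begin{cases}
2+2\beta-\frac{4\alpha}{2-\beta}&(\beta\le2(1-\sqrt\alpha)),\\
8(1-\sqrt\alpha)-4(1-\sqrt\alpha)^2/\beta&(\beta\ge2(1-\sqrt\alpha)).
\end{cases}
\]
\end{thm}

\begin{thm}\label{av}
Let $0<\alpha,\beta<1$. Then $\log E[Y_n]/\log n$ converges to
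\[
\hat\rho_2(\alpha,\beta):=
\begin{cases}
2+2\beta-\frac{4\alpha}{2-\beta}&(\beta\le2-\sqrt{2\alpha}),\\
6-4\sqrt{2\alpha}&(\beta\ge2-\sqrt{2\alpha}).
\end{cases}
\]
\end{thm}

\begin{rem}
We do not use \eqref{one}. It follows from Theorem \ref{as} on letting $\beta\downarrow0$, because $|\Psi_n(\alpha)|\le Y_n\le Cn^{2\beta}|\Psi_n(\alpha)|$.
\end{rem}

Both exponents are values of one function. For $0\le s<1$ we always write $t:=1-s$, and we set
\[
\Phi_s(u,v):=2t(1-u^2)+4s(1-v^2).
\]
Informally, as one zooms in on a pair at distance $n^s$, the square root of the normalized local time grows with slope $u$ down to scale $n^s$, and with slope $v$ below it. There are about $n^{2t(1-u^2)}$ suitable boxes of side $n^s$, each with about $n^{2s(1-v^2)}$ suitable points. These points are $\alpha$-favorite if
\begin{equation}\label{constraint}
tu+sv=\sqrt\alpha.
\end{equation}
We need only two solutions of \eqref{constraint}.
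\begin{itemize}
\item[(I)] Take $v=\sqrt\alpha/(2-s)<1$ and $u=2v$. Then
\[
\Phi_s(u,v)=\varphi(s):=2+2s-\frac{4\alpha}{2-s}.
\]
If $s\le2(1-\sqrt\alpha)$, then $u\le1$ and $\varphi(s)=\rho_2(\alpha,s)$.
\item[(II)] If $s>2(1-\sqrt\alpha)$, take $u=1$ and $v=1-(1-\sqrt\alpha)/s\in(1/2,1)$. Then $\Phi_s(u,v)=\rho_2(\alpha,s)$.
\end{itemize}
The function $\varphi$ increases up to $2-\sqrt{2\alpha}$ and then decreases. It follows that $\hat\rho_2(\alpha,\beta)=\max_{0<s\le\beta}\varphi(s)$, and that $\rho_2(\alpha,\cdot)$ is continuous and increasing on $[0,1)$.

The same exponents occur for late points on the torus \cite{BH,DPRZ2} and for high points of the discrete Gaussian free field \cite{Da}. The picture with two slopes comes from \cite{DPRZ2,Da}, as does the idea of enforcing $u\le1$ by a union bound over boxes.

We now compare our proof with that of \cite{Ok}. There, the upper bound in Theorem \ref{as} rests on a combinatorial estimate for the joint law of two local times and a crossing number. We apply instead the classical exponential supermartingale (see, e.g., \cite{DV}) to a test function with positive charges at the two points and a negative charge spread over a disc around them. This needs no excursions and covers both theorems.

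The almost sure lower bound in \cite{Ok} uses two nested second moment arguments on a growing number of scales, with a decoupling lemma for excursions and further estimates taken from earlier papers. Two observations shorten this part. First, by the Cauchy--Schwarz inequality, many favorite points lying in few boxes produce many pairs. So it suffices to count single points, once. Second, with a fixed number of scales there are only $O(\log n)$ crossings to control, and each goes inward with conditional probability $1/2+O(1/\log n)$. The accumulated error is a bounded factor, so no decoupling lemma or Harnack inequality is required.

The other ingredients of the lower bound are borrowed. Points with prescribed crossing numbers, the enumeration of their crossing histories, and amplification by repeated trials are from \cite{DPRZ1,Ro}. Using finitely many scales and discarding those at which two points separate is Kistler's method \cite{Ki}. The closest implementation is Schmidt's \cite{Sc} for Brownian cover times, where rotational invariance gives exact independence; he also suggested applying it to thick points. Trees of nonconcentric contours appear, for example, in \cite{AQZ}.

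Section \ref{prelim} sets up the two tools, and Section \ref{key} proves the estimate behind both upper bounds. Theorem \ref{av} is proved in Section \ref{secav} and Theorem \ref{as} in Section \ref{secas}. Throughout, $n$ is large. Constants $C$ and the symbols $O$, $o$, $\asymp$ may depend on the fixed parameters, but are uniform in the points and scales considered.

\section{Preliminary results}\label{prelim}

Let $\Delta h(z):=\frac14\sum_{|z'-z|=1}h(z')-h(z)$. The potential kernel $a:\Z^2\to\mathbb R$ satisfies
\begin{equation}\label{kernel}
a(0)=0,\qquad\Delta a=1_{\{0\}},\qquad a(z)=\frac2\pi\log(|z|\vee1)+O(1);
\end{equation}
see \cite[Section 4.4]{LL}.

\subsection{Supermartingale argument}

Define
\[
L(z):=\frac{\pi}{4(\log n)^2}\,|\{0\le i<\tau_{2n}:S_i=z\}|
\]
and
\[
g_x(z):=1-\frac{\pi\,a(z-x)}{2\log n}=1-\frac{\log(|z-x|\vee1)}{\log n}+o(1).
\]
For a finite set $B$, let $L_B$ and $g_B$ be the averages of $L(x)$ and $g_x$ over $x\in B$.

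\begin{lem}\label{mart}
Let $\epsilon>0$, let $c:\Z^2\to\mathbb R$ have finite support, and put $h:=\epsilon+\sum_xc(x)g_x$. If $h\ge\epsilon/2$ on $D(0,2n+1)$, then for every $\lambda\in\mathbb R$,
\[
P\bigg(\sum_{z\in D(0,2n)}\frac{c(z)L(z)}{h(z)}\ge\lambda\bigg)\le\frac{2h(0)}{\epsilon}\,n^{-2\lambda}.
\]
\end{lem}

\begin{proof}
Since $(1+\xi)e^{-\xi}\le1$ for real $\xi$, the process
\[
h(S_i)\exp\bigg(-\sum_{l<i}\frac{\Delta h(S_l)}{h(S_l)}\bigg),
\]
stopped at $\tau_{2n}$, is a positive supermartingale. We have $-\Delta h=\pi c/(2\log n)$, so its final value is at least $(\epsilon/2)\,n^{2\sum_zc(z)L(z)/h(z)}$. Its final mean is at most $h(0)$. Apply Markov's inequality.
\end{proof}

\begin{lem}\label{disc}
Let $B=D(w,3r)$, where $w\in\Z^2$ and $r=n^s\ge1$. For all $x\in B$ and $z\in\Z^2$,
\[
g_B(z)=\min\{g_x(z),t\}+o(1).
\]
In particular, $g_B=t+o(1)$ on $B$.
\end{lem}

\begin{proof}
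It is enough to show that the average of $\log(|z-x'|\vee1)$ over $x'\in B$ is $\log(|z-x|\vee r)+O(1)$. If $|z-x|\ge12r$, this holds term by term. Otherwise every term is at most $\log(18r)$, and for each $i\ge0$ the proportion of terms smaller than $\log(2^{-i}r)$ is at most $C4^{-i}$. The average is then $\log r+O(1)$. For the last assertion take $x=z$.
\end{proof}

\subsection{Hitting probabilities for nested squares}\label{tree}

Fix an integer $H\ge1$, let $b\ge6$ be an integer, and put $R_k:=b^{H-k}$. We construct a tree of lattice points with generations $0,\dots,H$. The root is the origin. A vertex $w$ of generation $k<H$ has the $q:=(\lfloor b/6\rfloor+1)^2\asymp b^2$ children
\[
w+3R_{k+1}e,\qquad e\in\{0,\dots,\lfloor b/6\rfloor\}^2.
\]
Vertices of different generations are regarded as distinct. The \emph{square} of this vertex $w$ is $\{z:\|z-w\|_\infty\le R_k\}$, and its \emph{contour} is $\{z:\|z-w\|_\infty=R_k\}$. For a leaf $x$, that is, a vertex of generation $H$, both sets are defined to be $\{x\}$. The squares of the children of $w$ are disjoint and lie within $\ell^\infty$-distance $2R_k/3$ of $w$.

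For a vertex $w$ of generation $j$ and $0\le k\le j$, let $\Gamma_k(w)$ be the contour of its ancestor in generation $k$. Put $\Gamma_{-1}(w):=\{z:\|z\|_\infty=b^{H+1}\}$, and let $\sigma$ be the hitting time of this set. Each $\Gamma_k(w)$ with $0\le k<j$ separates $\Gamma_{k+1}(w)$ from $\Gamma_{k-1}(w)$.

\begin{lem}\label{ruin}
$(1)$ For $0\le k<j$, a walk started anywhere on $\Gamma_k(w)$ hits $\Gamma_{k+1}(w)$ before $\Gamma_{k-1}(w)$ with probability $1/2+O(1/\log b)$.

$(2)$ For a walk started at a leaf $x$, the number of visits to $x$ before hitting $\Gamma_{H-1}(x)$, time $0$ included, is geometric with mean $\frac2\pi\log b+O(1)$.
\end{lem}

\begin{proof}
In (1), let $x$ be a leaf descending from $w$, or $w$ itself if $j=H$. By \eqref{kernel},
\[
a(z-x)=\frac2\pi(H-k)\log b+O(1)\qquad(z\in\Gamma_k(x),\ -1\le k\le H).
\]
Both claims follow by optional stopping of the martingale $a(S_i-x)-|\{l<i:S_l=x\}|$. In (1), its second term vanishes up to the stopping time.
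\end{proof}

Watch the walk from its first visit to $\Gamma_0(w)$ until $\sigma$. Record the indices of the contours $\Gamma_k(w)$ that it visits, deleting consecutive repetitions. The result is a nearest-neighbor path in $\{-1,\dots,j\}$ that starts at $0$ and ends at its first visit to $-1$. We call it the \emph{itinerary} of $w$.

\section{Key estimate for the proofs of the upper bounds}\label{key}

A \emph{scale} is a number $r\in\{1,2,4,\dots\}$ with $r\le2n^\beta$. There are $O(\log n)$ scales. We write $r=n^s$, so that $s\le\beta+o(1)$. Put
\begin{align*}
\mathcal P_r&:=\{(x,y)\in D(0,2n)^2:r\le|x-y|\vee1<2r\},\\
\mathcal B_r&:=\{D(w,3r):w\in r\Z^2\cap D(0,3n)\}.
\end{align*}
Then $|\mathcal P_r|\le Cn^{2t+4s}$ and $|\mathcal B_r|\le Cn^{2t}$, and each pair in $\mathcal P_r$ lies in some disc of $\mathcal B_r$. Let $X_r$ be the number of $(x,y)\in\mathcal P_r$ with $L(x),L(y)\ge\alpha$. Since local times increase with time,
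\begin{equation}\label{dom}
\max_{n\le n'\le2n}Y_{n'}\le\sum_rX_r.
\end{equation}

\begin{prop}\label{upper}
Fix $\epsilon>0$. Let $G$ be the event that $L_B\le(t+2\epsilon)^2$ for every scale $r=n^{1-t}$ and every $B\in\mathcal B_r$. For large $n$, the following hold.

$(1)$ $P(G^c)\le n^{-\epsilon}$.

$(2)$ For every scale $r=n^s$, we have $E[X_r]\le n^{\varphi(s)+25\epsilon}$ and $E[X_r1_G]\le n^{\rho_2(\alpha,s)+25\epsilon}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{upper} (1)]
For $B\in\mathcal B_r$ take $c=1_B/|B|$, so that $h=\epsilon+g_B$. By Lemma \ref{disc}, $\epsilon/2\le h\le t+2\epsilon$ on $D(0,2n+1)$. Lemma \ref{mart} with $\lambda=t+2\epsilon$ gives
\[
P(L_B>(t+2\epsilon)^2)\le Cn^{-2t-4\epsilon}.
\]
Sum over $B$ and $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper} (2)]
Let $(x,y)\in\mathcal P_r$, and choose $B\in\mathcal B_r$ containing both points. Let $(u,v)$ be as in (I) or (II). Take
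\[
c=v1_{\{x\}}+v1_{\{y\}}-(2v-u)\frac{1_B}{|B|},
\]
so that
\[
h=\epsilon+ug_B+v(g_x-g_B)+v(g_y-g_B).
\]
By Lemma \ref{disc}, the last three terms are bounded and at least $-o(1)$ on $D(0,2n+1)$. Moreover, $g_x(x)=1$, $g_y(x)=t+o(1)$, and $g_B=t+o(1)$ on $B$. Using \eqref{constraint}, we get for large $n$
\[
h\ge\frac\epsilon2\ \text{ on }D(0,2n+1),\qquad h\ge ut+\frac\epsilon2\ \text{ on }B,\qquad h(x),h(y)\le\sqrt\alpha+2\epsilon.
\]
Suppose that $L(x),L(y)\ge\alpha$ and, in case (II), also that $G$ occurs. In case (I) the charge on $B$ vanishes. In case (II) we have $u=1$ and $0<2v-u<1$. So in both cases
\begin{align*}
\sum_{z\in D(0,2n)}\frac{c(z)L(z)}{h(z)}
&\ge\frac{2v\alpha}{\sqrt\alpha+2\epsilon}-(2v-u)\frac{(ut+2\epsilon)^2}{ut+\epsilon/2}\\
&\ge2v(\sqrt\alpha-2\epsilon)-(2v-u)(ut+8\epsilon)\\
&\ge tu^2+2sv^2-12\epsilon,
\end{align*}
where the last step uses \eqref{constraint}. By Lemma \ref{mart}, the supposed event has probability at most $Cn^{-2tu^2-4sv^2+24\epsilon}$. Summing over $\mathcal P_r$ gives $Cn^{\Phi_s(u,v)+24\epsilon}$. Choice (I) thus proves the first bound, and also the second when $s\le2(1-\sqrt\alpha)$. Choice (II) proves the second for the remaining $s$.
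\end{proof}

\section{Proof of Theorem \ref{av}}\label{secav}

\subsection{Proof of the lower bound in Theorem \ref{av}}\label{setup}

The construction here serves both theorems. Fix $s\in(0,\beta]$ and $u,v>0$ with $tu+sv>\sqrt\alpha$. For an integer $H$, put
\[
J:=\lceil tH\rceil,\qquad f_k:=u\min\{k,J\}+v\max\{k-J,0\},
\]
and $\Lambda:=2J(1-u^2)+4(H-J)(1-v^2)$. As $H\to\infty$,
\begin{equation}\label{limit}
f_H/H\to tu+sv,\qquad\Lambda/H\to\Phi_s(u,v).
\end{equation}
Fix $H$ so large that $f_H>(H+12)\sqrt\alpha$. Use the tree of Section \ref{tree} with
\[
b:=\lfloor n^{1/(H+12)}\rfloor.
\]
The twelve spare powers of $b$ leave room for repeated trials in Section \ref{secas}. Set
\[
m_k:=1+\lfloor2f_k^2\log b\rfloor,\qquad p_k:=\binom{m_k+m_{k+1}-1}{m_{k+1}}2^{-m_k-m_{k+1}},
\]
and note that $m_0=1$.

A vertex of generation $j$ is \emph{successful} if its itinerary steps from $k$ to $k-1$ exactly $m_k$ times for every $0\le k\le j$. The itinerary of its parent is obtained by erasing the detours $j-1,j,j-1$. Hence the ancestors of a successful vertex are successful. A leaf $x$ is \emph{heavy} if $K(\sigma,x)\ge\frac{4\alpha}\pi(\log n)^2$.

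\begin{lem}\label{first}
$(1)$ A vertex of generation $j$ is successful with probability $\asymp\prod_{k<j}p_k$.

$(2)$ For $0\le k<H$, we have $p_k\ge b^{-2(f_{k+1}-f_k)^2-o(1)}$.

$(3)$ For a leaf $x$, we have $P(x\text{ is heavy}\mid x\text{ is successful})=1-o(1)$.
\end{lem}

We deduce the lower bound before proving the lemma.

\begin{proof}[Proof of the lower bound in Theorem \ref{av}]
Let $Z$ be the number of leaves that are successful and heavy. Let $W$ be the number of successful vertices of generation $J$. Let $Y'$ be the number of ordered pairs of heavy leaves at distance at most $n^\beta$. Since $\sigma<\tau_n$, we have $Y'\le Y_n$.

Group the leaves counted by $Z$ according to their ancestor in generation $J$. There are at most $W$ groups, each of diameter at most $3R_J\le3b^{sH}\le n^\beta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
Z^2\le WY'.
\end{equation}
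By Lemma \ref{first},
\begin{equation}\label{means}
E[Z]\asymp\prod_{k<H}qp_k,\qquad
\frac{E[Z]^2}{E[W]}\asymp\prod_{k<J}qp_k\prod_{J\le k<H}(qp_k)^2\ge b^{\Lambda-o(1)}.
\end{equation}
From \eqref{CS} we get $E[Z]^2\le E[\sqrt{WY'}]^2\le E[W]E[Y']$, and therefore
\[
\liminf_{n\to\infty}\frac{\log E[Y_n]}{\log n}\ge\frac{\Lambda}{H+12}.
\]
Let $H\to\infty$, and then let $(u,v)$ decrease to the choice (I). The right-hand side tends to $\varphi(s)$. Maximizing over $s\in(0,\beta]$ gives $\hat\rho_2(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
(1) A successful itinerary of generation $k$ visits $k$ exactly $m_k$ times. Those of generation $k+1$ arise by distributing $m_{k+1}$ detours $k,k+1,k$ among these visits, which can be done in $\binom{m_k+m_{k+1}-1}{m_{k+1}}$ ways. So the number of successful itineraries of generation $j$ is the product of these coefficients over $k<j$.

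In each of them the steps from $j$ are forced, and the other steps number $N=\sum_{k<j}(m_k+m_{k+1})=O(\log b)$. By the strong Markov property and Lemma \ref{ruin} (1), each has probability $(1/2+O(1/\log b))^N\asymp2^{-N}$.

(2) Put $M:=m_k+m_{k+1}$ and $\xi:=(m_{k+1}-m_k)/M$. The binomial law with parameters $M$ and $m_k/M$ gives its mode $m_k$ mass at least $1/(M+1)$. Hence
\[
p_k=\frac{m_k}{M}\binom M{m_k}2^{-M}\ge\frac{e^{-MI(\xi)}}{(M+1)^2},
\]
where $I(\xi):=\frac{1+\xi}2\log(1+\xi)+\frac{1-\xi}2\log(1-\xi)$. We have $I(\xi)\le1-\sqrt{1-\xi^2}$. Indeed, both sides and their first derivatives vanish at $0$, and the second derivatives satisfy $(1-\xi^2)^{-1}\le(1-\xi^2)^{-3/2}$. Thus
\[
MI(\xi)\le(\sqrt{m_{k+1}}-\sqrt{m_k})^2=\big(2(f_{k+1}-f_k)^2+o(1)\big)\log b.
\]
Since $M=O(\log b)$, the claim follows.

(3) Cut the walk at its first visit to $x$ after hitting $\Gamma_0(x)$. What follows is an i.i.d.\ sequence of excursions from $x$. Call an excursion long if it meets $\Gamma_{H-1}(x)$, and short otherwise. The itinerary of $x$ is determined by the initial segment and the sequence of long excursions. The numbers of short excursions immediately preceding the successive long ones are i.i.d.\ and independent of these data.

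So, given that $x$ is successful, $K(\sigma,x)$ is at least a sum of $m_H$ independent copies of the geometric variable in Lemma \ref{ruin} (2). The variance of this variable is at most its squared mean, and $m_H\to\infty$. By Chebyshev's inequality, with probability $1-o(1)$ the sum equals
\[
(1+o(1))\,m_H\,\frac2\pi\log b=(1+o(1))\,\frac4\pi\Big(\frac{f_H}{H+12}\Big)^2(\log n)^2.
\]
This exceeds $\frac{4\alpha}\pi(\log n)^2$ by the choice of $H$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{av}}

By \eqref{dom}, Proposition \ref{upper} (2), and the continuity of $\varphi$, for each $\epsilon>0$ and large $n$,
\[
E[Y_n]\le\sum_rn^{\varphi(s)+25\epsilon}\le n^{\hat\rho_2(\alpha,\beta)+26\epsilon}.
\]
Letting $\epsilon\downarrow0$ finishes the proof of Theorem \ref{av}.\qed

\section{Proof of Theorem \ref{as}}\label{secas}

\subsection{Proof of the upper bound in Theorem \ref{as}}

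Fix $\epsilon>0$. As $\rho_2(\alpha,\cdot)$ is continuous and increasing, Proposition \ref{upper} (2) gives $\sum_rE[X_r1_G]\le n^{\rho_2(\alpha,\beta)+26\epsilon}$ for large $n$. By \eqref{dom}, Markov's inequality, and Proposition \ref{upper} (1),
\[
P\Big(\max_{n\le n'\le2n}Y_{n'}>n^{\rho_2(\alpha,\beta)+27\epsilon}\Big)\le2n^{-\epsilon}.
\]
Apply the Borel--Cantelli lemma along the powers of $2$, and let $\epsilon\downarrow0$ along a sequence. This gives $\limsup_n\log Y_n/\log n\le\rho_2(\alpha,\beta)$ almost surely.\qed

\subsection{Proof of the lower bound in Theorem \ref{as}}

We keep the notation of Section \ref{setup}, with $s=\beta$. It is enough to produce the pairs with a small probability.

\begin{prop}\label{trial}
If $u,v\le1$, then $P(Y'\ge b^{\Lambda-10})\ge b^{-9}$ for large $n$.
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem \ref{as}]
Cut the walk into consecutive pieces, each ending when it reaches $\ell^\infty$-distance $b^{H+1}$ from its own starting point. After translation, these are independent copies of $(S_i)_{i\le\sigma}$, and they define independent copies of $Y'$. The first $b^{10}$ pieces stay in $D(0,n)$, because $\sqrt2\,b^{H+11}\le n$. So $Y_n$ is at least each of the first $b^{10}$ copies. If $u,v\le1$, Proposition \ref{trial} yields
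\[
P(Y_n<b^{\Lambda-10})\le(1-b^{-9})^{b^{10}}\le e^{-b}.
\]
This is summable in $n$, so
\[
\liminf_{n\to\infty}\frac{\log Y_n}{\log n}\ge\frac{\Lambda-10}{H+12}\quad\text{a.s.}
\]
Letting $H\to\infty$ and using \eqref{limit}, we obtain the lower bound $\Phi_\beta(u,v)$.

Now let $(u_0,v_0)$ be the choice (I) if $\beta\le2(1-\sqrt\alpha)$, and the choice (II) otherwise. Then $u_0\le1$ and $v_0<1$, so we may take $u=u_0$ and let $v\downarrow v_0$ along a sequence. The limit is $\Phi_\beta(u_0,v_0)=\rho_2(\alpha,\beta)$.
\end{proof}

Proposition \ref{trial} rests on the following two-point estimate.

\begin{lem}\label{second}
Let $x,y$ be leaves whose last common ancestor has generation $j$, with $j=H$ if $x=y$. Then
\[
P(x\text{ and }y\text{ are successful})\le C\prod_{k<j}p_k\prod_{j+2\le k<H}p_k^2.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{trial}]
Since $u,v\le1$, Lemma \ref{first} (2) gives $p_k\ge b^{-2-o(1)}$ for all $k$. Compared with $\prod_{k<H}p_k^2$, the bound in Lemma \ref{second} lacks at most $j+4$ factors $p_k$. There are at most $q^{2H-j}$ ordered pairs of leaves with a given $j$. As $q\asymp b^2$, \eqref{means} gives
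\[
E[Z^2]\le\sum_{j=0}^Hq^{2H-j}\,b^{2(j+4)+o(1)}\prod_{k<H}p_k^2\le b^{8+o(1)}E[Z]^2.
\]
By the Paley--Zygmund inequality, $P(Z\ge E[Z]/2)\ge2b^{-9}$ for large $n$. By Markov's inequality, $P(W>b^9E[W])\le b^{-9}$. So, with probability at least $b^{-9}$, both $Z\ge E[Z]/2$ and $W\le b^9E[W]$ hold. On this event, \eqref{CS} and \eqref{means} give
\[
Y'\ge\frac{E[Z]^2}{4b^9E[W]}\ge b^{\Lambda-10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
For $0\le k<H$, a \emph{crossing with label} $(x,k)$ is a piece of the walk that begins when the itinerary of $x$ arrives (or starts) at $k$, and ends at the next visit to $\Gamma_{k+1}(x)$ or $\Gamma_{k-1}(x)$. Its direction is ``in'' or ``out'' accordingly. Define the labels $(y,k)$ in the same way. We keep only the labels
\[
(x,k)\ \text{ for }0\le k<j,\qquad(x,k)\text{ and }(y,k)\ \text{ for }j+2\le k<H.
\]

The kept crossings do not overlap in time, except at their endpoints. For two crossings of the same leaf, this holds by definition. A kept crossing of $y$ stays on or inside $\Gamma_{j+1}(y)$. A kept crossing of $x$ stays either on or inside $\Gamma_{j+1}(x)$, or on or outside $\Gamma_j(x)=\Gamma_j(y)$. Both regions are disjoint from the square bounded by $\Gamma_{j+1}(y)$.

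If $x$ and $y$ are successful, then for each kept label with index $k$, the successive directions spell a word with $m_{k+1}$ letters ``in'' and $m_k$ letters ``out'', ending in ``out''. There are $\binom{m_k+m_{k+1}-1}{m_{k+1}}$ such words. Prescribe one for each kept label, and let $N=O(\log b)$ be their total length.

List all kept crossings in chronological order. The $i$th begins at a stopping time. At that time we know its label, and the labels and directions of all the earlier ones. Hence we know which letter it must match. By the strong Markov property and Lemma \ref{ruin} (1), it matches with conditional probability at most $1/2+C/\log b$. The probability that all the prescribed words are spelled is therefore at most
\[
\Big(\frac12+\frac C{\log b}\Big)^N\le C'2^{-N}.
\]
Summing over the words gives one factor $p_k$ for each kept label with index $k$, which is the stated bound.
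\end{proof}

\begin{thebibliography}{99}

\bibitem{AQZ} E. A\"id\'ekon, D. Qian, and O. Zeitouni, Thick points of planar Brownian motion via excursion counts, arXiv:2612.26151 (2026).

\bibitem{BH} M. Brummelhuis and H. Hilhorst, Covering of a finite lattice by a random walk, \emph{Physica A} 176 (1991), 387--408.

\bibitem{Da} O. Daviaud, Extremes of the discrete two-dimensional Gaussian free field, \emph{Ann. Probab.} 34 (2006), 962--986.

\bibitem{DPRZ1} A. Dembo, Y. Peres, J. Rosen, and O. Zeitouni, Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk, \emph{Acta Math.} 186 (2001), 239--270.

\bibitem{DPRZ2} A. Dembo, Y. Peres, J. Rosen, and O. Zeitouni, Late points for random walks in two dimensions, \emph{Ann. Probab.} 34 (2006), 219--263.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

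\bibitem{ET} P. Erd\H{o}s and S. J. Taylor, Some problems concerning the structure of random walk paths, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 137--162.

\bibitem{Je} A. Jego, Thick points of random walk and the Gaussian free field, \emph{Electron. J. Probab.} 25 (2020); arXiv:1809.04369.

\bibitem{Ki} N. Kistler, Derrida's random energy models: from spin glasses to the extremes of correlated random fields, in \emph{Correlated Random Systems: Five Different Methods}, Lecture Notes in Math. 2143, Springer, 2015.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Ok} I. Okada, Exponents for the number of pairs of $\alpha$-favorite points of a simple random walk in $\Z^2$, \emph{Stochastic Process. Appl.} 130 (2020); arXiv:1602.05641.

\bibitem{Ok2} I. Okada, Exponent for sets of frequently visited points of a simple random walk in two dimensions, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019), 1129--1140.

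\bibitem{Ro} J. Rosen, A random walk proof of the Erd\H{o}s--Taylor conjecture, \emph{Period. Math. Hungar.} 50 (2005); arXiv:math/0503108.

\bibitem{Sc} M. A. Schmidt, A simple proof of the DPRZ theorem for 2d cover times, \emph{Ann. Probab.} 48 (2020); arXiv:1805.09744.

\end{thebibliography}

\end{document}
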